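# Band structure of the quasinormal spectrum and the extremal limit of Schwarzschild–de Sitter spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify all quasinormal modes of a massless scalar field on Schwarzschild–de Sitter spacetime, for every multipole $\ell\ge1$ and every subextremal mass. The classification rests on a proof that the trace of the monodromy around the two horizons has the band structure of a Hill discriminant, with all gaps open. The oscillating modes are simple and are enumerated by an exact Pöschl–Teller-type rule. The purely imaginary modes lie in disjoint bands, one for each frequency of empty de Sitter space, and every band contains an odd number of them. Numerical extrapolation had indicated that the de Sitter modes converge to nonzero values at extremality. We prove that they do not. They fill intervals of positive length and pass through infinitely many exceptional points. For $\ell=2$ the first interval is shorter than $10^{-4}\sqrt\Lambda$, which accounts for the apparent convergence.

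## I. Introduction

The quasinormal modes (QNMs) of a Schwarzschild–de Sitter (SdS) black hole are found numerically to form two families [1–3]. Light ring (LR) modes oscillate, while de Sitter (dS) modes are purely imaginary. Up to scale, both depend only on the ratio $\eta=r_H/r_\Lambda$ of the horizon radii.

Zhou and Panosso Macedo [4] followed both families numerically toward the Schwarzschild, de Sitter and Nariai geometries. As $\eta\to0$ they found a density of dS modes proportional to $1/\eta$. As $\eta\to1$ they fitted data with $0.025\le1-\eta\le0.2$ and inferred that the dS frequencies have finite nonzero limits.

Existing theorems locate the modes for large $\ell$ [5] or small $M\sqrt\Lambda$ [6,7]. Analytic approximations cover high overtones [8], the formation of the branch cut [9] and low overtones near extremality [10,11]. Numerical studies also report oscillating real parts at high overtones near extremality [12], and complex modes splitting into imaginary pairs in higher dimensions [13].

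The closest analytic work expresses the QNM condition through the monodromy around both horizons [14–16]. The monodromy exponent is computed there as a series in a small parameter. Such a series does not determine how many solutions the condition has, or which of them are imaginary.

Here we determine the global structure of this exponent. Put $s=i\omega$, so that purely imaginary modes have real $s$. Let $T(s)=-2\cos2\pi\nu(s)$ be the trace of the monodromy, and let $\kappa$ be the harmonic mean of the two surface gravities. For every $\ell\ge1$ we prove the following, counting modes with multiplicity.

1. **Bands.** For $0<\eta\le1$, the set $\{s\ge0:|T(s)|\le2\}$ consists of disjoint compact intervals $B_0<B_1<\cdots$ of positive length. As $\eta\to0$ they shrink to the frequencies of de Sitter space.

2. **Light ring modes.** For $\eta<1$ and each integer $m\ge0$, iteration of
$$s\mapsto\kappa\left[m+\tfrac12+\nu(s)\right]$$
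in the upper half-plane converges to a QNM $s_m$. The nonreal $s_m$ and their conjugates are all the oscillating modes. They are simple, and $\operatorname{Re}s_{m+1}\ge\operatorname{Re}s_m+\kappa/2$.

3. **de Sitter modes.** For $\eta<1$, all purely imaginary modes lie in the bands, and $B_n$ contains exactly $1+2\,\#\{m:s_m\in B_n\}$ of them. This number differs from $2|B_n|/\kappa$ by at most $3$.

4. **Extremal limit.** As $\eta\to1$, no continuous branch of QNMs has a finite nonzero limit. The purely imaginary modes accumulate at every point of the limiting bands. Each band carries infinitely many exceptional points.

The proof uses the classical reflection method for equations with real singular points, and finite-dimensional invariant spaces as in quasi-exactly solvable problems [17]. The function $\nu$ is modelled on the quasimomentum of Marchenko and Ostrovskii [18]. The fixed point argument is adapted from free probability [19].

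Section II defines the modes and the trace. Section III establishes the band structure, Sec. IV classifies the modes, and Sec. V treats the three limits. We set $G=c=\Lambda=1$.

## II. Schwarzschild–de Sitter spacetime

The metric is $-f\,dt^2+f^{-1}dr^2+r^2d\Omega^2$, with
$$\Delta:=r^2f=r^2-2Mr-\tfrac13r^4=-\tfrac13r(r-r_H)(r-r_\Lambda)(r-r_o)$$
and $r_o=-r_H-r_\Lambda$. The range $0<\eta\le1$ corresponds to $0<M\le1/3$. At $\eta=1$ we have $r_H=r_\Lambda=1$.

Let $\kappa_j=|f'(r_j)|/2$. The residues of $1/f$ sum to zero, so
$$\frac1{\kappa_o}=\frac1{\kappa_\Lambda}-\frac1{\kappa_H},\qquad\text{while}\qquad\frac2\kappa:=\frac1{\kappa_\Lambda}+\frac1{\kappa_H}.\tag{1}$$
Explicitly, $\kappa_o=(r_o^2-1)/(2|r_o|)\in(1/\sqrt3,\,3/4]$. Near extremality $\kappa$ is an analytic parameter, with $\kappa=(1-\eta)/2+O((1-\eta)^2)$ and $M=1/3+O(\kappa^2)$.

A field $e^{-st}u(r)$ times a spherical harmonic of degree $\ell$ solves the wave equation when
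$$(\Delta u')'=qu,\qquad q=\lambda+\frac{s^2r^4}{\Delta},\qquad\lambda=\ell(\ell+1).\tag{2}$$
The exponents at a simple root $r_j\neq0$ are $\pm\theta_j$, where $\theta_j=s/(2\kappa_j)$. At $r=0$ both exponents vanish, and we write $u_0=1+O(r)$ for the holomorphic solution there. At infinity the exponents are $0$ and $3$, and substituting a series in $1/r$ shows that no logarithm occurs. Every solution is therefore holomorphic at infinity, with
$$u=u(\infty)+O(r^{-2}).\tag{3}$$
For two solutions, the bracket $[u,v]=\frac{\pi}{2M}\Delta(uv'-u'v)$ is constant.

For $\eta<1$, a QNM is a value of $s$ admitting a solution $u\ne0$ with $|r-r_j|^{\theta_j}u$ smooth at both horizons. This is the regularity condition of [4,6]. The Frobenius solutions
$$y_j(s)=\frac{|r-r_j|^{-\theta_j}\,(1+O(r-r_j))}{\Gamma(1-2\theta_j)},\qquad j=H,\Lambda,$$
are entire in $s$. Such a solution vanishes identically exactly when all solutions are regular at $r_j$. The QNMs are thus the zeros of $W(s)=[y_H(s),y_\Lambda(s)]$, and multiplicity means the order of the zero.

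There are no zeros with $\operatorname{Re}s\le0$. For $\operatorname{Re}s<0$ and for $s=0$, they are excluded by the identity $\int_{r_H}^{r_\Lambda}(\Delta|u'|^2+q|u|^2)\,dr=0$. For imaginary $s\neq0$, the constant flux $\operatorname{Im}(\Delta\bar uu')$ would have opposite signs at the two horizons.

Let $T(s)$ be the trace of the monodromy along a loop separating $\{r_H,r_\Lambda\}$ from $\{r_o,0\}$. It is even, entire and real for real $s$. The loop is not pinched when the horizons merge, so $T$ is analytic in $M$ up to and including $M=1/3$.

If two $2\times2$ matrices have eigenvalues $e^{\pm iA},e^{\pm iB}$ and eigenvectors $a_\pm,b_\pm$, the trace of their product is
$$2\cos(A+B)+4\sin A\sin B\,\frac{[a_+,b_+][a_-,b_-]}{[a_+,a_-][b_+,b_-]}.$$
We apply this to the two horizon monodromies, using $[y_j(-s),y_j(s)]=-\Delta'(r_j)\sin(2\pi\theta_j)/(2M)$. The result is the monodromy relation of [14,15], in the form
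$$D(s):=2\cos\frac{2\pi s}{\kappa}-T(s)=\frac{16M^2\,W(s)W(-s)}{|\Delta'(r_H)\Delta'(r_\Lambda)|}.\tag{4}$$
Hence *the QNMs are exactly the zeros of $D$ in $\operatorname{Re}s>0$, with the same multiplicities.*

We also need a bound on $T(0)$. At $s=0$, let $y$ be the holomorphic solution at $r_o$ with $y(r_o)=1$. It increases on $(r_o,0)$, so
$$[u_0,y]=\frac{\pi\lambda}{2M}\int_{r_o}^0y\,dr\ge\frac{\pi\lambda|r_o|}{2M}.$$
The monodromy at $r_o$ is $u\mapsto u+4iM[y,u]\,y/\Delta'(r_o)$. The one at $0$ has the same form, with $u_0$ and $\Delta'(0)=-2M$. Multiplying them gives
$$T(0)=2-\frac{4M[u_0,y]^2}{\kappa_or_o^2}\le2-\frac{\pi^2\lambda^2}{M\kappa_o}<-2.\tag{5}$$

## III. Monodromy trace

In this section $0<\eta\le1$. In Secs. III A–C we take $s>0$ and treat $\lambda\ge0$ as a continuous parameter. Solutions are functions on the upper half $r$-plane. We use their boundary values on
$$I_o=(r_o,0),\qquad I_H=(0,r_H),\qquad I_\infty=(r_\Lambda,\infty]\cup[-\infty,r_o).$$

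### A. A monotone phase

Put $r_*=\int_0^rdr/f$ and $\beta=\pi s/\kappa_o$. Then $e^{sr_*}$ is positive on $(r_o,r_H)$ and has phase $e^{i\beta/2}$ on $I_\infty$. The substitution $u=e^{\pm sr_*}w$ turns Eq. (2) into
$$(\Delta w')'\pm2s(r^2w'+rw)=\lambda w.\tag{6}$$
The recessive (decaying) solutions at the three roots are
$$v_o=e^{sr_*}w_o,\qquad v_H=e^{sr_*}w_H,\qquad v_\Lambda=e^{-sr_*}w_\Lambda,$$
where $w_j$ is holomorphic at $r_j$ with a real nonzero value.

For $\eta=1$, the point $r=1$ is an irregular singularity of rank one. In that case $w_H$ and $w_\Lambda$ have real nonzero limits and bounded derivatives as $r\to1$ in the closed upper half-plane [20]. In all cases the solutions depend smoothly on $(s,\lambda)$.

Since $q>0$ on $I_o$, we may take $v_o$ and $p=\Delta v_o'$ positive and increasing there. We normalize by $p(0^-)=2M/\pi$. Then $[u_0,v_o]=1$, and on $I_o$
$$v_o=u_1+c_ou_0,\qquad u_1=-\pi^{-1}u_0\log|r|+O(r),$$
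where $c_o$ is real and the remainder is holomorphic at $0$. Continuing above $r=0$ gives $v_o=\xi+iu_0$ on $I_H$, with $\xi=u_1+c_ou_0$ real.

On $I_H$, the argument of $v_o$ starts at $0$ and has positive derivative $2M/(\pi|\Delta||v_o|^2)$. Every real solution has the form $C|v_o|\sin(\arg v_o-\alpha)$. The solution $v_H$ has no zeros near $r_H$ and satisfies $v_H/|v_o|\to0$. The limit
$$\alpha(s,\lambda)=\lim_{r\uparrow r_H}\arg v_o>0$$
is therefore finite and smooth in $(s,\lambda)$, and we may normalize
$$v_H=u_0\cos\alpha-\xi\sin\alpha=e^{i\alpha}u_0-v_o\sin\alpha.\tag{7}$$

The zeros of $u_0$ in $I_H$ correspond to the multiples of $\pi$ in $(0,\alpha)$. For $\lambda=0$ the function $u_0$ increases on $I_H$, so $\alpha(s,0)<\pi$. By Sturm comparison, $\alpha\to\infty$ as $\lambda\to\infty$.

The phase that controls the spectrum is
$$\Phi=\beta-\alpha.$$

*Monotonicity.* Let a dot denote $\partial_s$ or $\partial_\lambda$. Equation (2) gives $[u,\dot u]'=\frac{\pi}{2M}\dot qu^2$. At $r=0$ we have $[v_o,\dot v_o]=-\dot c_o$ and $[v_H,\dot v_H]=-\dot\alpha-\dot c_o\sin^2\alpha$. These brackets vanish at $r_o$ and $r_H$, respectively. Hence
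$$\dot\alpha=\frac\pi{2M}\left(\int_{I_H}\dot q\,v_H^2\,dr+\sin^2\!\alpha\int_{I_o}\dot q\,v_o^2\,dr\right).\tag{8}$$
In particular $\partial_\lambda\alpha>0$.

For the $s$ derivative, the first integral is negative. To bound the second, note that on $I_o$
$$\left(e^{sr_*}(p-sr^2v_o)\right)'=e^{sr_*}(\lambda-2sr)v_o>0,$$
so $p>sr^2v_o$. Since $v_o$ increases and $p'\ge\lambda v_o$, we also have
$$|r|v_o(r)\le\int_{I_o}v_o\,dr\le\frac{2M}{\pi\lambda}.\tag{9}$$
It follows that
$$\int_{I_o}\frac{2sr^4v_o^2}{\Delta}\,dr\le\int_{I_o}r^2(v_o^2)'\,dr=2\int_{I_o}|r|v_o^2\,dr\le\frac{8M^2}{\pi^2\lambda^2}.$$
Thus $\partial_s\alpha\le4M/(\pi\lambda^2)$, which is less than $\pi/\kappa_o$ for $\lambda\ge2$. We obtain
$$\partial_\lambda\Phi<0\quad(\lambda\ge0),\qquad\partial_s\Phi>0\quad(\lambda\ge2).\tag{10}$$

*Small $s$.* At $s=0$ and $\lambda>0$, the function $u_0$ changes sign in $I_H$. Otherwise $(|\Delta|u_0')'=-\lambda u_0$ would give $u_0'\le-C/|\Delta|$ near $r_H$, and so $u_0\to-\infty$. Since $v_o$ is continuous in $s$ down to $0$, we get $\Phi(0^+,\lambda)<-\pi$ for $\lambda\ge2$.

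*Large $s$.* Put $r=z/\sqrt s$. As $s\to\infty$, the function $u_0$ converges locally uniformly in complex $z$ to the Bessel function $I_0(z^2/4M)$. On $I_H$, the quantity $h=|\Delta|u_0'/u_0$ obeys
$$h'=\frac{s^2r^4-h^2}{|\Delta|}-\lambda.$$

Fix a large $K$. For large $s$, the Bessel limit gives $h>sr^2/2$ at $r_K=K/\sqrt s$. This inequality persists up to $r_H$. Indeed $|\Delta|\le2Mr$, so at a point of equality
$$(h-sr^2/2)'\ge\left(\frac{3K^2}{8M}-1\right)sr-\lambda>0.$$
Hence $u_0$ is positive on $I_H$ and increases beyond $r_K$, so $\alpha<\pi$. Also $u_0\ge1$ on $I_o$. Integrating the derivatives of $v_o/u_0$ on $I_o$ and of $\xi/u_0$ on $I_H$ gives
$$\cot\alpha=\frac{2M}\pi\,\mathrm{PV}\!\int_{r_o}^{r_H}\frac{dr}{\Delta u_0^2}.$$
The part with $r<-r_K$ is positive. The part with $|r|\le r_K$ tends to zero, because the Bessel limit is even. The remaining integral has modulus $\int_{r_K}^{r_H}u_0'\,dr/(hu_0^3)=O(K^{-2})$. Letting $K\to\infty$,
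$$\limsup_{s\to\infty}\alpha\le\pi/2.\tag{11}$$

For $\lambda\ge2$ and each integer $n\ge-1$, there is consequently a unique $\tau_n>0$ with $\Phi(\tau_n,\lambda)=n\pi$.

### B. The reflection identity

The bracket $[v_H,v_\Lambda]$ is a positive multiple of
$$\Delta(w_Hw_\Lambda'-w_H'w_\Lambda)-2sr^2w_Hw_\Lambda.$$
For $\eta<1$ this is real between the horizons, and it is nonzero by the integral identity of Sec. II. For $\eta=1$ both properties follow by letting $r\to1$. We normalize $[v_H,v_\Lambda]=1$.

On $I_\infty$, the functions $e^{-i\beta/2}v_o$ and $e^{i\beta/2}v_\Lambda$ are real. Hence $b=[v_o,v_\Lambda]$ is real. These two brackets and Eq. (7) determine $v_\Lambda$:
$$v_\Lambda=e^{-i\alpha}Yv_o-bu_0,\qquad Y=1+b\sin\alpha.\tag{12}$$

Let $R$ and $R_H$ be the antilinear involutions of the solution space given by complex conjugation on $I_\infty$ and on $I_H$. Then
$$Rv_o=e^{-i\beta}v_o,\quad Rv_\Lambda=e^{i\beta}v_\Lambda,\quad R_Hu_0=u_0,\quad R_Hv_o=v_o-2iu_0.$$
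The relations $[Ru_0,Rv_o]=1$ and $R^2=1$ force
$$Ru_0=e^{i\beta}u_0+igv_o,\qquad g\in\mathbb R.$$
Continuation into the lower half-plane through $I_H$ and back through $I_\infty$ acts as $RR_H$. Its trace is $T=2\cos\beta-2g$.

Applying $R$ to Eq. (12) and comparing the coefficients of $v_o$ gives
$$bg=-2Y\sin\Phi.\tag{13}$$

We next show that $Y>0$ for all $s,\lambda>0$. Suppose $Y=0$. Then $u_0$ is a real multiple of $v_\Lambda$, so $w=e^{sr_*}u_0$ is real on every interval of the real axis. It is also bounded at every singular point. By Schwarz reflection and Liouville's theorem, $w$ is constant. But Eq. (6) has no nonzero constant solution. Thus $Y$ never vanishes, and it is positive because $Y=1$ wherever $\alpha\in\pi\mathbb Z$.

Equation (13) and the definition of $Y$ give $Y(g+2\sin\alpha\sin\Phi)=g$. Together with $\cos(\beta-2\alpha)=\cos\beta+2\sin\alpha\sin\Phi$, this yields
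$$T=2\cos\beta-2g=2\cos(\beta-2\alpha)-\frac{2g}{Y},\qquad Y>0.\tag{14}$$
The trace therefore always deviates from these two cosines in the same direction.

### C. The zeros of $g$

By Eq. (13), $g$ can vanish only on the level sets $L_n=\{(s,\lambda):\Phi=n\pi\}$. There the product $bg$ vanishes with nonzero gradient, so exactly one factor vanishes. On a connected part of $L_n$, therefore, $g$ vanishes either everywhere or nowhere.

Over each $s>0$ with $s\ge(n+1)\kappa_o$, the set $L_n$ has exactly one point, since $\alpha$ increases in $\lambda$ from below $\pi$ to infinity. These points form an arc. For $n\le-1$ the arc is all of $L_n$. For $n\ge0$ it meets the curve $\{(\tau_n(\lambda),\lambda):\lambda\ge2\}$, because $\tau_n\to\infty$ with $\lambda$. It thus suffices to test $g$ at one point of each arc.

Take $s=N\kappa_o$ with an integer $N\ge\max(1,n+1)$. On $L_n$ we then have $\alpha=(N-n)\pi$. So $u_0=\pm v_H$, and $u_0$ has $N-n-1$ zeros in $I_H$. Consider the $N$-dimensional space
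$$E_N=\left\{u=\frac{e^{sr_*}P(r)}{(r-r_o)^N}:\ P\text{ a real polynomial},\ \deg P\le N,\ u\text{ satisfies (3)}\right\}.$$

At such a point, $g=0$ if and only if $u_0\in E_N$. Indeed, since $e^{i\beta}=\pm1$, the condition $g=0$ says that $w=e^{-sr_*}u_0$ is real on $I_\infty$. This holds if $u_0\in E_N$. Conversely, $w=\pm w_H$ is already real on the other intervals. It is bounded except at $r_o$, where it is $O(|r-r_o|^{-N})$. If it is also real on $I_\infty$, reflection makes it a rational function of the stated form.

Now consider the operator $\mathcal Lu=(\Delta u')'-s^2r^4u/\Delta$. It preserves condition (3). In the form (6), it does not raise a pole of order $N$ at $r_o$, because $N^2\Delta'(r_o)=2Nsr_o^2$. It therefore preserves $E_N$.

Integration by parts shows that $\mathcal L$ is symmetric and positive on $E_N\subset L^2(I_H)$. Its eigenfunctions there are multiples of $u_0$, so it has $N$ distinct positive eigenvalues $\lambda$. Each eigenfunction is recessive at $r_H$ and has at most $N$ zeros in $I_H$. It follows that $g$ vanishes on exactly $N$ of the $N+1$ arcs $n=-1,0,\dots,N-1$, and on none with $n\le-2$.

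For $N=1$, condition (3) gives $P=r-c$ with
$$c=r_o+3\kappa_o=\frac{r_Hr_\Lambda}{2(r_H+r_\Lambda)}\in I_H.$$
This eigenfunction has one zero, so it belongs to $n=-1$. The omitted arc is therefore $n=0$, for every $N$.

For $\lambda\ge2$, the positive zeros of $g$ are thus exactly
$$\sigma_0=\tau_{-1},\qquad\sigma_n=\tau_n>n\kappa_o\quad(n\ge1).\tag{15}$$
They are simple by Eqs. (10) and (13).

### D. Band structure

From now on $\lambda=\ell(\ell+1)\ge2$, and $g=\cos\beta-T/2$ is regarded as an entire function of $s$.

*Open gaps.* Equation (5) gives $g(0)>0$. For $n\ge1$, the function $g$ therefore has sign $(-1)^n$ on $(\tau_{n-1},\tau_n)$. On the closure of this interval, consider
$$\beta-(n-1)\pi\qquad\text{and}\qquad2\alpha-\beta+(n-1)\pi.$$
Both start at $\alpha(\tau_{n-1})$, and they end at $\alpha(\tau_n)+\pi$ and $\alpha(\tau_n)-\pi$. Together they cover an interval of length $2\pi$. So one of the two cosines in Eq. (14) takes the value $(-1)^{n+1}$ somewhere.

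If $g\ne0$ at that point, then $(-1)^nT<-2$ there. If $g=0$, the point is an end point at which $\cos\beta$ is stationary and $g'\ne0$, and the same inequality holds just inside the interval. With $\rho_0=0$, we obtain points satisfying
$$\rho_n<\sigma_n<\rho_{n+1},\qquad(-1)^nT(\rho_n)<-2.\tag{16}$$

For large $n$, Eq. (11) gives $\alpha<5\pi/8$ on the interval. We can then choose $\rho_n$ where $\beta-2\alpha=(n-1)\pi$, so that
$$\rho_{n+1}<\kappa_o(n+5/4)\qquad(n\text{ large}).\tag{17}$$

*Growth.* The Schwarz–Christoffel map $x=r_*(r)$ takes the upper half-plane onto the strip
$$-\frac{\pi}{2\kappa_H}<\operatorname{Im}x<\frac{\pi}{2\kappa_o},$$
slit along $(-\infty,0]$. For $\eta=1$ the lower boundary is absent. The lower side of the slit is $I_H$, and the top edge is $I_\infty$.

For large $|s|$, put $\delta=1/|s|$. Follow the lower semicircle from $-\delta$ to $\delta$, and then go vertically to the top edge. This path and its mirror image in the $r$-plane form a loop defining $T$, similar to the contours of [8].

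The function $\psi=ru$ obeys $\psi_{xx}=(s^2+V)\psi$ with $V=f(\lambda/r^2+f'/r)$. The combinations $\psi_\pm=\psi\pm\psi_x/s$ satisfy
$$\partial_x\psi_\pm=\pm s\psi_\pm\pm\frac{V}{2s}(\psi_++\psi_-).$$
Along the path, $|V|\le C(|x|^{-2}+|x-r_*(\infty)|^{-2})$, and both distances are at least $\delta$. Hence $\int|V||dx|=O(|s|)$. Also
$$\int|\operatorname{Re}(s\,dx)|\le\pi+\frac{\pi|\operatorname{Im}s|}{2\kappa_o}.$$
Gronwall's inequality on the two halves of the loop gives
$$|T(s)|\le Ce^{\pi|\operatorname{Im}s|/\kappa_o},\qquad s\in\mathbb C.\tag{18}$$

*No further zeros.* Let $F$ be either $g$ or $T-c$ with $c\in[-2,2]$. By Eq. (16), $F$ has a zero $t_n$ in each interval $(\rho_n,\rho_{n+1})$. Jensen's formula and Eq. (18) give
$$\sum_{F(z)=0}\log^+\frac{X}{|z|}\le\frac{2X}{\kappa_o}+O(1),\qquad X\to\infty.$$
By Eq. (17) and Stirling's formula, the zeros $\pm t_n$ already contribute at least
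$$\frac{2X}{\kappa_o}-\frac32\log X-O(1).$$
Since $F$ is even and $F(0)\neq0$, any further zero or higher multiplicity would add $2\log X-O(1)$. This is impossible.

We have proved that *for every $c\in[-2,2]$, all solutions of $T(s)=c$ are real and simple, with exactly one in each $(\rho_n,\rho_{n+1})$.* The bands
$$B_n=\{s\in(\rho_n,\rho_{n+1}):|T(s)|\le2\}$$
are therefore disjoint compact intervals. Each is mapped onto $[-2,2]$ by $T$, with $(-1)^nT'>0$. By the implicit function theorem, their end points are analytic in $M\in(0,1/3]$.

Moreover $\sigma_n\in B_n$, and $|g|\le2$ on the bands. Hadamard's theorem gives
$$g(s)=g(0)\prod_{n\ge0}\left(1-\frac{s^2}{\sigma_n^2}\right).\tag{19}$$

## IV. Quasinormal modes

On $\operatorname{Im}s>0$ the trace omits $[-2,2]$. There is thus a unique holomorphic function $\nu$, continuous up to the real axis, with
$$T=-2\cos2\pi\nu,\qquad\operatorname{Im}\nu>0,\qquad\nu(0)\in i\mathbb R.$$
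It satisfies $\nu(-\bar s)=-\overline{\nu(s)}$. Its Herglotz representation is
$$\nu(s)=As+\int_{\mathbb R}\left(\frac1{t-s}-\frac t{1+t^2}\right)d\mu(t),\qquad d\mu=\frac{\operatorname{Im}\nu(t)}{\pi}\,dt.\tag{20}$$
The measure $\mu$ is carried by the gaps, and Eq. (18) gives $0\le A\le1/(2\kappa_o)$.

Inside each band, Eq. (20) gives $\nu'>0$ and $\nu'''>0$. The real part of $\nu$ is constant on each gap, so $\nu$ maps $B_n$ onto $[n/2,(n+1)/2]$. At the band edges $\nu$ has square-root singularities.

For $\eta<1$, Eq. (4) factorizes as
$$D=4\cos\!\big[\pi(s/\kappa+\nu)\big]\cos\!\big[\pi(s/\kappa-\nu)\big].\tag{21}$$

### A. Light ring modes

The first factor has no zeros in $\operatorname{Im}s>0$. The zeros of the second are the fixed points of
$$F_m(s)=\kappa\left[m+\tfrac12+\nu(s)\right],\qquad m\in\mathbb Z.\tag{22}$$

We use the Denjoy–Wolff theorem [21]. If a holomorphic self-map $F$ of the upper half-plane is not an automorphism, its iterates converge to a single point. This is either an interior fixed point or a boundary fixed point with angular derivative at most $1$. At infinity, the latter condition reads $\lim_{y\to\infty}F(iy)/(iy)\ge1$.

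For $F_m$ this limit is $\kappa A\le\kappa/(2\kappa_o)$, which is less than $1$ by Eq. (1). The iterates therefore converge to a finite point $s_m$. If $s_m$ is real, then $\nu(s_m)$ is real and $F_m'(s_m)\le1$, so $s_m$ is interior to some $\pm B_n$.

Call a fixed point *admissible* if it is nonreal, or if it is real with $F_m'\le1$. By Eq. (20), an admissible point satisfies
$$J(s):=\kappa\left(A+\int\frac{d\mu(t)}{|t-s|^2}\right)\le1.$$
Indeed, $J=\operatorname{Im}F_m/\operatorname{Im}s=1$ in the first case, and $J=F_m'$ in the second. At a nonreal fixed point $|F_m'|<J=1$, so the zero of $D$ is simple.

Let $s\ne s'$ be admissible for $m$ and $m'$. Subtracting the two fixed point equations gives
$$(s-s')(1-\chi)=\kappa(m-m'),\qquad\chi=\kappa\left(A+\int\frac{d\mu(t)}{(t-s)(t-s')}\right).$$
The arithmetic–geometric mean inequality gives $|\chi|<\frac12(J(s)+J(s'))\le1$. Hence $m\ne m'$, so $s_m$ is the only admissible point of $F_m$.

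Since $\operatorname{Re}(1-\chi)^{-1}\ge1/2$ and $s_{-1-m}=-\bar s_m$, we also obtain
$$\operatorname{Re}s_{m+1}-\operatorname{Re}s_m\ge\kappa/2,\qquad\operatorname{Re}s_0\ge\kappa/4.\tag{23}$$
Thus $s_m$ is a QNM exactly when $m\ge0$. This proves statement 2.

### B. de Sitter modes

A real zero of $D$ has $|T|\le2$, so every purely imaginary mode lies in a band. The function $(-1)^nD$ is positive just to the left of $B_n$ and negative just to its right. Its downward crossings in $B_n$ therefore exceed its upward crossings by one.

Put $Q=s/\kappa-\nu$. Inside $B_n$ we have $(-1)^n\sin2\pi\nu>0$, and the two factors in Eq. (21) cannot vanish together. There are three kinds of zeros.

- At a band edge, $D'=-T'$.
- At an interior zero of the first factor, $D'=-4\pi(1/\kappa+\nu')\sin2\pi\nu$.
- Near an interior zero $s_*$ of the second factor, $D\sim4\pi\,[Q(s)-Q(s_*)]\sin2\pi\nu(s_*)$.

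All zeros are thus simple downward crossings, except those of the third kind with $Q'\ge0$. These exceptions are precisely the points $s_m\in B_n$.

Because $Q'''<0$, each exception is a simple upward crossing, a double zero, or a triple downward crossing. Assign $+1$ to a downward crossing, $-1$ to an upward one and $0$ to a double zero. In all three cases the multiplicity exceeds this number by $2$. The number of modes in $B_n$ is therefore
$$\mathcal N_n=1+2\,\#\{m:s_m\in B_n\}.\tag{24}$$
In words, each band holds one dS mode, plus two modes for each LR pair that has landed on it.

Two points $s_m$ in the same band are more than $\kappa$ apart, because $\nu$ increases there. This gives $\mathcal N_n\le2|B_n|/\kappa+3$. Inside the band, $D$ alternates in sign at consecutive multiples of $\kappa/2$. This gives $\mathcal N_n\ge2|B_n|/\kappa-2$, and statement 3 follows.

## V. Spacetime limits

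### A. The Schwarzschild limit

For $\eta\le1/2$ we have $|\Delta|\ge\frac37r(r_H-r)$ on $I_H$. Sturm–Picone comparison with the Legendre polynomial of degree $2\ell$ shows that $u_0$ has at most $2\ell+1$ zeros there. Hence $\alpha\le(2\ell+2)\pi$ for all $s>0$.

It follows that $\sigma_n=\kappa_o(n+O(1))$ and that $\nu=s/(2\kappa_o)+O(1)$ on the bands, with constants depending only on $\ell$. By Eqs. (1) and (22), a real $s_m$ has $m=s_m/\kappa_H+O(1)$. Summing Eq. (24) shows that the number of purely imaginary modes with $s\le X$ is
$$X/\kappa_o+O(1+X/\kappa_H).$$
Since $r_H\kappa_o=\eta+O(\eta^2)$ and $r_H\kappa_H\to1/2$, we obtain for $0\le a<b$
$$\#\{\text{purely imaginary modes with }r_Hs\in[a,b)\}=\frac{b-a}{\eta}+O(1+b).\tag{25}$$
This is the density law observed in [4], with its constant and a remainder bounded as $\eta\to0$.

### B. The de Sitter limit

Fix $s>0$, put $z=r/r_H$, and let $\eta\to0$. Equation (6) tends to Legendre's equation. Thus $u_0\to P_\ell(1-2z)$. Suitably normalized, $w_H$ has the same limit, uniformly near $z=1$. By Eq. (9), $v_o$ converges along subsequences.

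Equation (7) then gives $\sin\alpha\to0$. Since $P_\ell$ has $\ell$ zeros and $w_H$ has none near $z=1$, it follows that $\alpha\to(\ell+1)\pi$. With $\kappa_o\to1/\sqrt3$, Eqs. (10) and (15) give
$$\sqrt3\,\sigma_0\to\ell,\qquad\sqrt3\,\sigma_n\to\ell+n+1\quad(n\ge1).\tag{26}$$
These are the frequencies of de Sitter space [6]. The absence of $\ell+1$ corresponds to the omitted arc in Sec. III C.

By Eq. (5), $g(0)\to\infty$. The product in Eq. (19) converges locally uniformly, because $\sigma_n>n\kappa_o$. Since $|g|\le2$ on $B_n$, this band shrinks to the limit of $\sigma_n$. This completes statement 1.

The function $D/(2g(0))$ tends to the same product. By Hurwitz's theorem, each fixed band contains exactly one mode for small $\eta$. This is the small-mass mode of Hintz and Xie [6]. By Eq. (24), its band contains a purely imaginary mode at every subextremal mass.

### C. The extremal limit

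A superscript $E$ denotes quantities at $\eta=1$. On compact sets, $T=T^E+O(\kappa^2)$. At $\eta=1$ and $s=0$, the exponents at $r=1$ are $-\frac12\pm i\sqrt{\lambda-1/4}$. Hence
$$\nu^E(0)=i\sqrt{\lambda-1/4},\qquad g^E(0)=1+\cosh\!\big(\pi\sqrt{4\lambda-1}\big).\tag{27}$$

*Absence of nonzero limits.* Suppose that a continuous branch of QNMs tends to a finite $s_*\ne0$. Then $\varphi=2\pi s/\kappa$ tends to infinity along a continuous path, while Eq. (4) gives $\cos\varphi\to T^E(s_*)/2$. But the preimage of a small disc under the cosine has only bounded components. No such branch exists.

*Filling of the bands.* By Sec. IV B, every subinterval of $B_n$ of length $\kappa$ contains a mode. The limit set of the purely imaginary modes is therefore exactly $\bigcup_nB_n^E$, and
$$\mathcal N_n=\frac{4|B_n^E|}{1-\eta}+O(1),\qquad|B_n^E|>0.\tag{28}$$

*Exceptional points.* Fix $n$, and let $S(\kappa,c)$ be the solution of $T=c$ in $B_n$. It is analytic near $\{0\}\times[-2,2]$, with $S>0$ and $\partial_cS\ne0$. The modes in $B_n$ are the solutions of
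$$s=S(\kappa,2\cos\varphi),\qquad\kappa\varphi=2\pi s.\tag{29}$$
For large $\varphi$, the contraction principle gives a unique small solution $\kappa(\varphi)$. Near extremality, all modes in $B_n$ therefore lie on one analytic curve in the $(\kappa,s)$-plane. Like the graph of $\cos(1/\kappa)$, it crosses the whole band infinitely often.

Differentiating Eq. (29) gives
$$(\varphi-2\pi\partial_\kappa S)\,\frac{d\kappa}{d\varphi}=-4\pi\,\partial_cS\left(\sin\varphi+\frac{\kappa}{4\pi\,\partial_cS}\right).$$
The last term in parentheses and its derivative are $O(1/\varphi)$. So $\kappa(\varphi)$ has exactly one critical point $\varphi_k=k\pi+O(1/k)$ for each large integer $k$. It is nondegenerate, and $\sin\varphi_k\ne0$.

Two modes coalesce at each $\varphi_k$. The zero of $D$ is exactly double, because
$$D''=-2(2\pi/\kappa)^2\cos\varphi_k-T''\ne0.$$
There is only one eigenfunction. Two would require $2\theta_H$ and $2\theta_\Lambda$ to be integers, and then $\sin\varphi_k=0$. Each $\varphi_k$ is thus an exceptional point. By Eq. (29), it is located at
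$$1-\eta=\frac{4e}{k}+O(k^{-2}),\qquad s=e+O(k^{-2}),\tag{30}$$
where $e$ is the edge of $B_n^E$ with $T^E(e)=2(-1)^k$. This proves statement 4.

The critical points are maxima of $\kappa$ at the upper edge and minima at the lower edge. As $\eta$ increases, complex pairs therefore land near the upper edge, and pairs leave near the lower one.

*Light ring modes.* Let $x=\kappa(m+\frac12)$ remain bounded. For a suitable $C$, the map $F_m$ preserves the closed upper half-disc $|s-x|\le C\kappa$, which therefore contains $s_m$. The zeros of $T^2-4$ are simple, so $\nu$ is locally Hölder continuous in $(s,M)$ with exponent $1/2$. Hence
$$s_m=x+\kappa\,\nu^E(x)+O(\kappa^{3/2}).\tag{31}$$
For fixed $m$, Eq. (27) reduces this to the Pöschl–Teller spectrum [10]. Equation (31) remains valid for overtones of order $1/\kappa$. There $|\operatorname{Re}\omega|/\kappa$ tends to $(2\pi)^{-1}\operatorname{arccosh}(|T^E(x)|/2)$ in the gaps and to zero in the bands. This is the scalar counterpart of the oscillations found in [12].

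*Width of the first band for $\ell=2$.* At $\eta=1$, put $z=r+2$ and $s=3N/4$. In terms of $w$, a basis of $E_N$ consists of $1-3s/z$ and the powers $z^{-j}$ with $2\le j\le N$. The left side of Eq. (6), with the upper sign, maps $z^{-j}$ to
$$(6j^2-8sj)z^{-j-1}+[4s(2j-1)-7j(j-1)]z^{-j}+\left[\tfrac83j(j-2)-2s(j-1)\right]z^{1-j}-\tfrac13j(j-3)z^{2-j}.$$
For $N=1,2,3$ the characteristic polynomials are
$$\lambda-3,\qquad\lambda^2-10\lambda+6,\qquad\lambda^3-25\lambda^2+117\lambda-81.$$
By Sec. III C, the largest root lies on $L_{-1}$ and the next on $L_1$. The largest root of the quadratic exceeds $6$, and the middle root of the cubic lies in $(3,6)$. For $\lambda=6$, Eq. (10) therefore gives
$$3/4<\sigma_0<3/2,\qquad\sigma_2>\sigma_1>9/4.$$

For $0\le s\le3/2+10^{-4}$, these bounds and Eq. (15) give
$$\prod_{n\ge1}\left(1-\frac{s^2}{\sigma_n^2}\right)\ge\left(1-\frac{16s^2}{81}\right)^2\prod_{n\ge3}\left(1-\frac{16s^2}{9n^2}\right)>\frac1{20}.$$
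(The middle expression equals $25/486$ at $s=3/2$.) Equation (27) gives $g^E(0)>10^6$. At $s=\sigma_0\pm5\times10^{-5}$ we have $|1-s^2/\sigma_0^2|>6\times10^{-5}$, so Eq. (19) yields $|g^E|>3$. Both points lie outside the band, and
$$0<|B_0^E|<10^{-4}\qquad(\ell=2).\tag{32}$$

The limiting oscillation of the fundamental dS mode is thus very small. The leading term of Eq. (28) reaches $1$ only when $1-\eta<4\times10^{-4}$, well below the range fitted in [4].

## VI. Conclusion

For every $\ell\ge1$ and every subextremal mass, the scalar QNM spectrum of SdS consists of one LR pair for each overtone number and one dS mode for each band. An LR pair is either complex and simple, or has landed inside a band. Exceptional points can therefore occur only on the imaginary axis.

This structure gives the behavior found in [4] as $\eta\to0$ and corrects the extrapolation to $\eta\to1$. The dS modes do stay bounded and away from zero, so they diverge in Nariai units. Their limit, however, is an interval, and the number of modes in it grows like $1/(1-\eta)$.

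We have not treated the monopole, for which Eq. (5) and the proof of Eq. (10) fail, or fields of nonzero spin. The argument uses the real singular points of Eq. (2) and the equal exponents at $r=0$. Whether charged or rotating black holes have a similar band structure is left open.
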